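# Generalized bit cumulants for chaotic systems: Exact results at large critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the standard and generalized bit cumulants of the maps $1-a|x|^z$ for large $z$. If the critical orbit lands on a repelling cycle and has not too many points, the rescaled bit number has an explicit limit law independent of $a$. This gives an exact formula for the scaling factor between the two bit variances, which Rai and Johal found numerically. The factor is monotone in $q$ and $z$, but does not tend to unity. We also disprove their large-$z$ conclusion uniformly over all parameters with an invariant density of finite bit variance.

## I. INTRODUCTION

The bit number $b=-\ln p_i$ of the box visited by a chaotic orbit is a fluctuating quantity. Its mean is the Shannon entropy, and its variance plays the part of a heat capacity [1]. Rai and Johal [2] replaced it by
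$$b^{(q)}=\frac{e^{(1-q)b}-1}{1-q},\tag{1}$$
whose mean is the Tsallis entropy [3]. They computed its first two cumulants for the logistic-like maps
$$f(x)=1-a|x|^z,\qquad -1\le x\le1,\quad 0<a\le2 .\tag{2}$$
Their main finding, for $1.5\le z\le5$, is that the generalized variance is nearly a constant multiple of the standard one as $a$ varies. This scaling factor exceeds unity for $q<1$ and falls as $q$ or $z$ increases. They inferred that the two variances agree for large $z$.

At fixed $z$ much is known. Misiurewicz [4] constructed the invariant density when the critical orbit is nonrecurrent, and Ruelle [5] decomposed it, for quadratic maxima, into spikes along that orbit and a continuous background. Under growth conditions on the critical orbit, the density is in $L^p$ for $p<z/(z-1)$ [6,7]. Yuan and Yorke [8] studied the collapse of computed orbits onto $-1$ when $a=2$. Levin and Świątek [9] treated the limit $z\to\infty$ for Feigenbaum maps, including the densities of induced maps. To our knowledge, neither the large-$z$ law of the bit number in the chaotic regime nor the scaling factor has been derived.

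We obtain both. The concavity argument of [4] and the spike picture of [5] are our starting points. The new steps are a coordinate in which the concavity identifies the limiting density, and a bound on the density that is uniform in $z$.

Section II establishes the limit law. Section III applies it to the first and second generalized cumulants and then treats arbitrary parameters. Section IV contains concluding remarks.

## II. STANDARD BIT CUMULANTS

### A. The limit law

Let $\mu=\rho\,dx$ be an invariant probability measure, with averages $\langle\cdot\rangle$. Divide $[-1,1]$ into equal boxes of length $\epsilon=e^{-V}$, with probabilities $p_i$. We write $\Gamma_k$ for the cumulants of $b=-\ln p_i$ and $C_k$ for those of $-\ln\rho$.

Call $a$ *preperiodic* if the orbit of $0$ lands on a repelling cycle. Then $a>1$. Let $P=\{f^n(0):n\ge1\}$ and $N=\#P$. Let $\nu$ be the period of the cycle and $\lambda$ its Lyapunov exponent.

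We use the following standard facts [4,10]. At a preperiodic parameter all cycles are repelling, and there is a unique invariant density, supported in $[1-a,1]$. The Cesàro averages of the images of normalized Lebesgue measure converge weakly to $\mu$.

Put $L=\ln z$. Until Section III C we assume:

> **(H)** $z\to\infty$, the parameter $a=a(z)$ is preperiodic, and $N=o(L/\ln L)$.

This covers every fixed preperiodic combinatorial type, renormalizable or not. Define
$$h(x)=\frac1{(1-x)\ln\frac2{1-x}},\qquad K=\int_{-1}^1h(x)\ln\frac1{|x|}\,dx ,$$
and let $\sigma>0$ be a random variable with density
$$\omega(s)=\frac1K\int_{|x|<e^{-s}}h\,dx=\frac1K\ln\frac{\ln[2/(1-e^{-s})]}{\ln[2/(1+e^{-s})]} .\tag{3}$$

**Theorem 1.** *Assume (H).*

*(a) $\rho(x)\sim\dfrac{\lambda}{Kz}\,h(x)$ locally uniformly on $(-1,1)$.*

*(b) Under $\mu$, $z^{-1}\ln\rho\to\sigma$ in law, and $\langle\rho^{t/z}\rangle\to\mathbb E e^{t\sigma}$ for all $t<1$.*

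*(c) If $V/z\to v\in(0,\infty)$, then $b/V\to W:=\max(0,1-\sigma/v)$ in law and with all exponential moments.*

Thus $C_k/z^k$ and $\Gamma_k/V^k$ tend to the cumulants of $-\sigma$ and $W$. In particular $C_2\sim z^2\operatorname{Var}\sigma$, whatever the combinatorial type.

Below, $z$ is large, $C$ denotes absolute constants, and $d(x)=\operatorname{dist}(x,P)$. A *gap* is a component of $[1-a,1]\setminus P$.

### B. The critical orbit

**Lemma 1.** *(i) Each $c\in P$ satisfies $1-|c|=o(L^2/z)$ and $|(f^k)'(c)|=e^{k\lambda+O(L^3)}$, uniformly in $k$.*

*(ii) An interval joining two points of $P$ covers $0$ after fewer than $2N$ iterations. Its length is at least $(2z)^{-2N}$.*

*Proof.* Write $c=f^k(0)$ with $k\le N$, and suppose $e(2z)^N|c|^{z-1}<1$. On $|x|\le(1+1/z)|c|$, the bound $|f'|\le2z$ gives $|(f^k)'|<1$ and $|f^k(x)-c|<|c|/z$. So $f^k$ contracts this interval into itself, which is impossible.

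Hence $|c|^{z-1}\ge e^{-1}(2z)^{-N}$. This gives the first claim, and also $(2z)^{-N}\le|f'(c)|\le2z$. All but at most $N$ steps of an orbit in $P$ belong to complete periods, so the second claim follows.

If the interval in (ii) avoided $0$ for $2N$ steps, $f^\nu$ would be monotone on its $N$-th image and would fix both endpoints. Between these repelling points there would be a nonrepelling one, a contradiction. The first image that covers $0$ has length at least $1$ by (i), which gives the length bound. ∎

### C. The density away from the endpoints

If a monotone function $\Psi$ on $(\alpha,\beta)$ has Schwarzian derivative $S\Psi\ge0$, then $|\Psi'|^{-1/2}$ is concave. Hence $g=|\Psi'|$ is convex, and
$$(x-\alpha)^2g(x)\ \text{ is nondecreasing},\qquad(\beta-x)^2g(x)\ \text{ is nonincreasing}.\tag{4}$$
Property (4) passes to sums and to subintervals. It passes to weak limits too, since functions with (4) and bounded integrals are locally equi-Lipschitz.

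The inverse branches of $f^n$ over a gap are defined on the whole gap and have nonnegative Schwarzian. So $\rho$ has a continuous version satisfying (4) on each gap. Put
$$Z=\{x:1-|x|\ge L^3/z\}.$$

**Lemma 2.** *There is $m=m(z)\ge0$ such that $\rho=(1+o(1))\,mh$ locally uniformly on $(-1,1)$, and*
$$\rho(x)\le\frac{Cm}{1-|x|}\,\ln^4\frac e{1-|x|}\qquad(x\in Z).\tag{5}$$

*Proof.* The inverse branches of $f$ are $\psi(x)=((1-x)/a)^{1/z}$ and $\chi=-\psi$. On the gap containing $0$, introduce
$$w=1-\psi(x),\qquad\xi=\psi(\psi(x))=(w/a)^{1/z}.$$
We claim that the density of $\mu$ with respect to $d\xi$ satisfies (4) in the variable $\xi$.

Apart from $\pm\chi^n$, each inverse branch of $f^n$ has the form $\Theta\circ(\pm\psi)\circ\psi\circ\chi^j$ with $S\Theta\ge0$. Moreover,
$$\psi\psi\chi^j(x)=\big(Q^j(w)/a\big)^{1/z},\qquad Q(w)=1-\big((2-w)/a\big)^{1/z}.$$
The map $Q$ is increasing and convex on $(-\infty,2)$, with $SQ>0$ and $Q(0)\le0$. Therefore $Q^j(0)\le0$ and $0<Q^j(w)\le w\,(Q^j)'(w)$. It follows that
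$$S_w\big[(Q^j)^{1/z}\big]\ge\frac{1-z^{-2}}2\Big(\frac{(Q^j)'}{Q^j}\Big)^2\ge\frac{1-z^{-2}}{2w^2}=S_w\xi .$$
By the chain rule, the branch has nonnegative Schwarzian as a function of $\xi$.

The image of $\chi^n$ consists of points that stay in $[-1,0]$ for $n$ steps. Since $f(x)>x$ on $(-1,0]$, the measure of this set tends to zero. The two exceptional branches thus disappear in the Cesàro limit, and the claim follows.

Now use the affine rescaling $\eta=z[\xi(x)/\xi(0)-1]$ on $Z_0=\{1-|x|\ge L^2/z\}$, which lies in the central gap. We have $w=1-e^{-t/z}$ with $t=\ln[a/(1-x)]\le L$. Also $2-a=o(L^2/z)$ by Lemma 1, while $\ln[2/(1-x)]\ge(1+x)/2$. So, uniformly on $Z_0$,
$$w=\frac{1+o(1)}z\ln\frac2{1-x},\qquad\eta'(x)=\Big(\frac{w(x)}{w(0)}\Big)^{1/z}\frac{w'(x)}{w(x)}=(1+o(1))\,h(x).$$
As $h$ is not integrable at either end, the endpoints $\eta_\pm$ of $\eta(Z_0)$ tend to $\pm\infty$.

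Write $\rho=g(\eta)\eta'$ and $m=g(0)$. By (4), $g=(1+o(1))m$ on bounded sets of $\eta$. This is the first assertion.

For the second, let $y=1-|x|$. Then $h$ lies between constant multiples of $1/(y\ln(e/y))$ and $1/y$. For $x\in Z$ we get $|\eta|\le C\ln(e/y)$. Integrating $h$ between distances $y$ and $y/2$ from the endpoint gives $|\eta_\pm-\eta|\ge1/(C\ln(e/y))$. With the sign chosen to be that of $x$, (4) gives
$$g(\eta)\le m\Big(1+\frac{|\eta|}{|\eta_\pm-\eta|}\Big)^2\le Cm\ln^4(e/y).\qquad∎$$

### D. A global bound

**Lemma 3.** *We have $\lambda=z^{o(1)}$ and $\rho(x)\le z^{o(1)}m/d(x)$, uniformly in $x$. In particular $m>0$.*

*Proof.* **Step 1: intervals that soon reach $Z$.** For a closed interval $J$, put $A(J)=|J|\operatorname{ess\,inf}_J\rho$.

Suppose $J$ misses $Z$. Let $\Delta\le2L^3$ be the variation of $z\ln|x|$ on $J$. Then
$$\frac{|J|\max_J|f'|}{|f(J)|}=\frac{z(1-e^{-\Delta/z})}{1-e^{-\Delta}}\le1+\Delta\le1+2L^3 .\tag{6}$$
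Invariance gives $\rho(x)\le|f'(x)|\rho(f(x))$, so $A(J)\le(1+2L^3)A(f(J))$.

Suppose instead that $J$ meets $Z$, and let $y$ be its point closest to $0$. Then $|J|\le2(1-|y|)$, so $A(J)\le CL^4m$ by (5). Since $(1+2L^3)^{20N}=z^{o(1)}$ under (H), we obtain
$$A(J)\le z^{o(1)}m\quad\text{if }f^n(J)\text{ meets }Z\text{ for some }n\le20N.\tag{7}$$

**Step 2: contraction towards the cycle.** Let $\pi\in P$ be periodic, and let $G$ be a gap with endpoints $\pi$ and $\beta$. Take the first $n<2N$ such that $f^n(\zeta)=0$ for some $\zeta\in G$. The earlier images of $G$ miss $Z$, so (6) gives $|(f^n)'|\le z^{o(1)}/|G|$ on $G$. As $|f^n(\beta)|\ge1/2$, we have $|\beta-\zeta|\ge\delta|G|$, with a common $\delta=z^{-o(1)}\le1/2$ for all such gaps.

Choose a multiple $r$ of $2\nu$ in $(2N,4N]$, and let $\varphi$ be the inverse branch of $f^r$ that fixes $\pi$. The critical values of $f^r$ lie in $P$, and $\zeta$ is a critical point of $f^r$. Hence $\varphi$ extends over the gaps adjacent to $\pi$, and $|\varphi(G)|\le(1-\delta)|G|$ for each of them.

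If there are two such gaps, convexity gives $\varphi'\ge\varphi'(\pi)=e^{-r\lambda}$ throughout one of them. Thus $e^{-r\lambda}\le1-\delta$. If there is only one, $\pi$ is a periodic endpoint of $[1-a,1]$. This forces $a=2$ and $\lambda=\ln2z$, and the same inequality holds. So $\delta/r\le\lambda\le\ln2z$.

The quotient $(\varphi(x)-\pi)/(x-\pi)$ is convex in $x$, being an average of $\varphi'$. It is at most $1-\delta$ at both ends of $G$. Therefore
$$|x-\varphi(x)|\ge\delta|x-\pi|\qquad(x\in G).\tag{8}$$

**Step 3: intervals ending on the cycle.** Let $E=\varphi(G)\setminus\varphi^3(G)$. For $y\in E$, the interval $[\pi,y]$ covers $0$ within $14N$ steps. By (4) and (7),
$$\rho(y)\le\delta^{-2}\,\frac{A([\pi,y])}{|y-\pi|}\le\frac{z^{o(1)}m}{|y-\pi|}.$$
Since $|\varphi(G)|/|\varphi^3(G)|\le(2z)^{2r}$, integration gives $\mu(E)\le z^{o(1)}m$.

For $x\in\varphi^2(G)$, some iterate of $f^r$ maps the interval between $\varphi(x)$ and $x$ into $E$. By invariance its measure is at most $\mu(E)$. Then (8) gives $A([\pi,x])\le\mu(E)/\delta\le z^{o(1)}m$. Longer intervals starting at $\pi$ satisfy the same bound by (7).

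**Step 4: arbitrary points.** Let $x$ lie in a gap, and let $J$ join it to the nearest point of $P$. By (4), $\rho(x)d(x)\le4A(J)$. Either $J$ reaches $Z$ within $N$ steps and (7) applies, or $A(J)\le z^{o(1)}A(f^N(J))$ and Step 3 applies. ∎

### E. Proof of Theorem 1

We first find the law of $D(x)=-z^{-1}\ln d(x)$. Extend $f$ to the real line by (2). For $s\ge z^{-1/2}$, let $U=\{d<e^{-sz}\}$. For $y\in f^{-1}(P)=P\cup(-P)\cup\{0\}$, let $U_k(y)$ be the component of $f^{-k}(U)$ containing $y$.

If $y\ne0$, the inverse branch taking $f^k(y)$ to $y$ extends to distance $(2z)^{-2N}$ on both sides, by Lemma 1(ii). By (4), its derivative varies by a bounded factor on the component of $U$. Lemma 1(i) then shows that each side of $U_k(y)$ has length $e^{-sz-k\lambda+O(L^3)}$. Pulling back the interval around $1$ once more gives
$$U_k(0)=\{|x|<e^{-s-k\lambda/z+O(L^3/z)}\}.$$

Now apply invariance repeatedly, each time pulling back only the components around points of $P$. Their measure tends to zero, so
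$$\mu(U)=\sum_{k\ge1}\mu(U_k(0))+\sum_{k\ge1}\ \sum_{y\in(-P)\setminus P}\mu(U_k(y)).\tag{9}$$
Applying Lemma 1(ii) to the images under $f$ shows that each $y$ in the double sum has $d(y)\ge(2z)^{-2N-1}$. By Lemma 3, that sum is at most $me^{-sz+O(L^3)}\le me^{-sz/2}$.

Put $M(s)=\mu\{|x|<e^{-s}\}/m$. This function is nonincreasing, so comparing the first sum in (9) with integrals gives
$$\int_{s+CL^3/z}^\infty M\ \le\ \frac\lambda{mz}\,\mu\{D>s\}\ \le\ \int_{s-CL^3/z}^\infty M+e^{-sz/2}.\tag{10}$$
By Lemma 2, $M\to K\omega$ pointwise, and $M(s)\le C(1+s^{-1/2})e^{-s}$ for $s\ge z^{-1/2}/2$. So the middle of (10), at $s=z^{-1/2}$, tends to $K$. The remaining mass is negligible, since Lemma 3 gives
$$\mu\{D\le z^{-1/2}\}\le z^{o(1)}m\cdot2N(\sqrt z+1)=o(mz/\lambda).$$
Hence $m\sim\lambda/(Kz)$, which proves (a). Equation (10) now shows that $D\to\sigma$ in law and that $\mu\{D>s\}\le Ce^{-s}$.

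Since $m=z^{-1+o(1)}$, Lemma 3 gives $\rho\le1/d$, that is, $z^{-1}\ln\rho\le D$. Conversely, for fixed $s,\delta>0$,
$$\mu\{D\le s,\ \rho<e^{-\delta z}/d\}\le2N(sz+1)e^{-\delta z}\to0 .$$
So $z^{-1}\ln\rho-D\to0$ in probability. The tail bound for $D$, together with $\mu\{\rho<e^{-sz}\}\le2e^{-sz}$, gives the uniform integrability required in (b).

For (c), let $p(x)$ be the probability of the box containing $x$, and put $p^*(x)=\min(1,\epsilon/d(x))$. The bound $\rho\le1/d$ implies $p\le2p^*$. The suprema of $p^*$ over the boxes sum to at most $CN(1+V)$, so
$$\mu\{p<e^{-\delta z}p^*\}\le CN(1+V)e^{-\delta z}\to0 .$$
As $-\ln p^*=\max(0,V-zD)$, convergence in law follows. The exponential moments converge because $b\ge0$ and $\mu\{b>V+t\}\le2e^{-t}$. ∎

## III. GENERALIZED BIT CUMULANTS

As in [2], $\Gamma_k^{(q)}$ is the $k$-th cumulant of (1), with an extra factor $q$ when $k=2$. The version for densities is
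$$C_2^{(q)}=\frac q{(1-q)^2}\Big[\int\rho^{2q-1}dx-\Big(\int\rho^q\,dx\Big)^2\Big].\tag{11}$$
We read the brackets in the corresponding formula of [2] as Lebesgue integrals, as the limit $C_2^{(q)}\to C_2$ for $q\to1$ requires.

Suppose that $V/z\to v\in(0,\infty)$ and $(1-q)V\to\tau\in\mathbb R$. Theorem 1(c) then determines all the generalized cumulants:
$$\frac{\Gamma_k^{(q)}}{V^k}\to\kappa_k\Big(\frac{e^{\tau W}-1}\tau\Big).\tag{12}$$
Here $\kappa_k$ is the $k$-th cumulant, and values at $\tau=0$ are defined by continuity.

### A. First cumulant

With $\theta=\tau/v=\lim(1-q)z$, Eq. (12) gives the Tsallis entropy:
$$\frac{S_q}z\to\int_0^v\frac{e^{\theta(v-s)}-1}\theta\,\omega(s)\,ds .$$
The right side increases strictly in $\theta$ and in $v$. Its level curves therefore trade box size against $1-q$, as observed in [2]. They are not the curves $1-q\propto1/V$: at fixed $\tau$ the right side equals $v\,\mathbb E[(e^{\tau W}-1)/\tau]$, which increases strictly with $v$.

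### B. Second cumulant

**Theorem 2.** *Assume (H).*

*(a) If $V/z\to v\in(0,\infty)$ and $(1-q)V\to\tau>0$, then*
$$\frac{\Gamma_2^{(q)}}{\Gamma_2}\to R(\tau,v)=\frac{\operatorname{Var}e^{\tau W}}{\tau^2\operatorname{Var}W}.$$
*The function $R$ increases strictly in both variables, and*
$$1<\frac3{\tau^2}\int_0^1(e^{\tau u}-1)^2du<R(\tau,v)<e^{2\tau}.\tag{13}$$
*The two bounds on $R$ are its limits as $v\to0$ and $v\to\infty$.*

*(b) If $(1-q)z\to\theta>-1/2$, then*
$$\frac{C_2^{(q)}}{C_2}\to\Phi(\theta)=\frac{\operatorname{Var}e^{-\theta\sigma}}{\theta^2\operatorname{Var}\sigma}.$$
*The function $\Phi$ decreases strictly from $\infty$ to $0$, with $\Phi(0)=1$.*

*(c) For fixed $q\in(1/2,1)$,*
$$C_2^{(q)}\sim\frac q{(1-q)^2}\Big(\frac\lambda{Kz}\Big)^{2q-1}\int_{-1}^1h^{2q-1}dx,\qquad\frac{C_2^{(q)}}{C_2}=z^{-2q-1+o(1)}.$$

Part (a) reproduces the three trends reported in [2]. The scaling factor is independent of $a$, and it falls as $q$ increases. It also falls as $z$ increases, since $v=V/z$. By (13), however, it levels off strictly above unity.

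*Proof.* (a) The limit follows from (12). Let $F$ be the distribution function of $\sigma$, and $\bar F=1-F$. Hoeffding's identity [11] states that
$$\operatorname{Var}g(W)=2\iint_{u<u'}g'(u)g'(u')\,\mathbb P(W\le u)\,\mathbb P(W>u')\,du\,du'.$$
Hence $R$ is the mean of $e^{\tau(u+u')}$ over $0<u<u'<1$, with weight proportional to
$$\bar F(y)F(y'),\qquad y=v(1-u),\quad y'=v(1-u').\tag{14}$$
Monotonicity in $\tau$ is immediate.

As $v\to0$, we have $F(y)\sim K^{-1}y\ln(1/y)$. The weight divided by $F(v)$ thus tends boundedly to $1-u'$, and an integration by parts gives the lower expression in (13). It exceeds $1$ because $e^{\tau u}-1>\tau u$. As $v\to\infty$, $v(1-W)\to\sigma$, and dominated convergence gives $R\to e^{2\tau}$.

For monotonicity in $v$, we first show that $\mathcal E(s)=-s\omega'(s)/\omega(s)$ increases strictly. Put $H(x)=h(x)+h(-x)$ and $x=e^{-s}$. Then
$$(\ln\mathcal E)'=\Big[\frac1s-\frac{xH'(x)}{H(x)}\Big]+\Big[\frac{xH(x)}{\int_0^xH}-1\Big].$$
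The function $h$ is convex, being the reciprocal of a positive concave function. So $H$ is nondecreasing on $(0,1)$, and the second bracket is nonnegative. Next,
$$(1-x^2)h(x)=2\int_0^1\Big(\frac{1-x}2\Big)^tdt$$
is concave. So $(1-x^2)H$ is nonincreasing on $(0,1)$, which gives $xH'/H\le2/(e^{2s}-1)<1/s$. The first bracket is therefore positive.

Consequently $\omega(ty)/\omega(y)$ decreases in $y$ for $t>1$ and increases for $t<1$. Integrating over $t$ shows that $y\omega/\bar F$ increases and $y\omega/F$ decreases. The logarithmic derivative of (14) with respect to $\ln v$ is
$$X=-\frac{y\,\omega(y)}{\bar F(y)}+\frac{y'\omega(y')}{F(y')}.$$
It is bounded, and strictly increasing in both $u$ and $u'$. Differentiation gives $v\,\partial_vR=\operatorname{Cov}(e^{\tau(u+u')},X)$.

Given $u'$, both arguments of this covariance increase strictly in $u$, so their conditional covariance is positive. The conditional law of $u$ is a fixed weight restricted to $(0,u')$. Both conditional means therefore increase with $u'$, and their covariance is nonnegative. Hence $\partial_vR>0$.

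(b) The generalized bit number of the density, divided by $z$, tends in law to $(e^{-\theta\sigma}-1)/\theta$. Its square is uniformly integrable by Theorem 1(b), because $-2\theta<1$. This gives the limit.

By Hoeffding's identity, $\Phi$ is the mean of $e^{-\theta(s+s')}$ under a fixed probability law on $0<s<s'$. So it decreases strictly to $0$. It diverges as $\theta\downarrow-1/2$, since $\omega(s)$ is asymptotic to a positive multiple of $e^{-s}$.

(c) Let $0<\gamma<1$. Lemma 2 and dominated convergence give $\int_Z(\rho/m)^\gamma\to\int h^\gamma$. By Lemma 3, the integral off $Z$ is at most $z^{o(1)}N(L^3/z)^{1-\gamma}$, which tends to zero. In (11), the second term is thus $O(m^{2q})=o(m^{2q-1})$. Finally, use $m\sim\lambda/(Kz)$ and $C_2\sim z^2\operatorname{Var}\sigma$. ∎

### C. Arbitrary parameters

We now drop (H). The conclusion of [2], that $C_2^{(q)}$ approaches $C_2$ for large $z$, fails throughout the family.

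**Theorem 3.** *Fix $q>1/2$ with $q\ne1$. As $z\to\infty$, the following hold uniformly over all $a\in(0,2]$ and all invariant densities with $C_2<\infty$. We have $C_2\to\infty$, and*
$$\frac{C_2^{(q)}}{C_2}\le z^{-\min(2q-1,\,2-2q)+o(1)}\quad(q<1),\qquad\frac{C_2^{(q)}}{C_2}\ge z^{2(q-1)-o(1)}\quad(q>1).$$

*Proof.* If $a\le1$, every orbit tends to a cycle of period at most two. There are only countably many such cycles, so no invariant density exists. Thus $a>1$.

Put $Y=\ln\rho$. The invariance equation $\rho(f(x))|f'(x)|=\rho(x)+\rho(-x)$ reads
$$\ln|f'|=Y-Y\circ f+I,\qquad I(x)=\ln\Big(1+\frac{\rho(-x)}{\rho(x)}\Big)\ge0,\tag{15}$$
where $\langle I^2\rangle\le\langle e^I\rangle\le2$.

If $|f'(x)|<L/4$, then $f(x)\ge1-L/(4z)$, and so $|f'(f(x))|\ge\sqrt z\ge L/4$. By invariance, $\mu\{|f'|\ge L/4\}\ge1/2$. Taking $L^2(\mu)$ norms in (15) gives
$$2\sqrt{C_2}+\sqrt2\ge2^{-1/2}\ln(L/4),$$
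so $C_2\to\infty$.

Averaging (15) gives $\langle\ln|f'|\rangle\ge0$. Hence $\langle1-|x|\rangle\le\langle\ln(1/|x|)\rangle\le\delta_z$, where $\delta_z=\ln(2z)/(z-1)$. For $0<\gamma<1$, Hölder's inequality yields
$$\int\rho^\gamma dx\le(2\delta_z)^\gamma\Big[\int(1-|x|+\delta_z)^{-\gamma/(1-\gamma)}dx\Big]^{1-\gamma}\le z^{-\min(\gamma,1-\gamma)+o(1)}.\tag{16}$$
Taking $\gamma=2q-1$ proves the case $q<1$.

For $q>1$, fix $\delta\in(0,1)$ and put $Y^*=\max(Y,(1-\delta)L)$. By (16),
$$\langle(Y^*-Y)^2\rangle\le Cz^{(1-\delta)/2}\int\rho^{1/2}dx\to0,$$
so $\operatorname{Var}Y^*\sim C_2$. The increasing function $e^{(q-1)y}/(q-1)$ has slope at least $z^{(q-1)(1-\delta)}$ for $y\ge(1-\delta)L$. Writing the variance as half the mean squared difference of two independent copies, we obtain
$$C_2^{(q)}\ge q\,z^{2(q-1)(1-\delta)}\operatorname{Var}Y^*.$$
Since $\delta$ is arbitrary, the proof is complete. ∎

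## IV. CONCLUSION

Under (H), the single distribution (3) governs the bit cumulants of logistic-like maps at large critical order. It gives the scaling factor exactly: $R$ for boxes and $\Phi$ for densities. For densities the relevant variable is $(1-q)z$. At fixed $q\ne1$, increasing $z$ therefore drives the two variances apart.

The comparison with the data of [2] is qualitative, since those have $z\le5$ and our results are asymptotic. Theorems 1 and 2 concern preperiodic parameters, whereas Theorem 3 has no combinatorial restriction. We have not shown that the same scaling functions hold on parameter sets of positive Lebesgue measure.
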